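\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\wti}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
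\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\begin{document}

\title{The support conjecture for generalized preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected symmetrizable Cartan matrices for which the support conjecture of Gei{\ss}, Leclerc and Schr\"oer holds with the minimal symmetrizer. They are the symmetric matrices and type $B_2$. For these matrices we prove the conjecture for every symmetrizer. For an arbitrary Cartan matrix it becomes true in any fixed degree once the symmetrizer is large enough, but in type $D_{l+1}^{(2)}$ it is false for every symmetrizer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $\n$ be the positive part of a Kac-Moody algebra with Cartan matrix $C$. For symmetric $C$, Lusztig \cite{L1,L2} realized $U(\n)$ by constructible functions on nilpotent varieties. His semicanonical basis is dual to the evaluations at generic points of the irreducible components. Gei{\ss}, Leclerc and Schr\"oer \cite{GLS2} proposed an extension to symmetrizable $C$, using algebras $\Pi(C,D)$ which depend on a symmetrizer $D$. Here the generating functions need not satisfy the Serre relations. The main theorem of \cite{GLS2} on semicanonical bases assumes that this failure is invisible at the generic points of the maximal components. The assumption is known as the \emph{support conjecture}, see also \cite{G}.

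Fei \cite{F} recently proved, without this assumption, that the convolution algebra modulo the Serre relations is $U(\n)$. He obtained a basis by replacing Euler characteristics with traces of monodromy. He also found a counterexample to the support conjecture, in the affine type $D_3^{(2)}$ with minimal symmetrizer. Shi \cite{S} determined when the convolution algebra itself is the enveloping algebra of the positive part of some Kac-Moody algebra.

This leaves open the range in which the original construction works. One may hope that it works in Dynkin type, or for symmetric $C$ and arbitrary $D$, or after enlarging $D$. We settle the first two questions, and answer the third both degree by degree and globally.

\subsection{Main results}
Let $\Pi=\Pi(C,D)$. Let $\tM(\Pi)$ be the convolution algebra generated by the characteristic functions $\theta_i$ of the modules $E_i$, and let $\cI$ be the ideal generated by the Serre elements. For a maximal irreducible component $Z$ of a variety of $E$-filtered modules, let $\rho_Z(f)$ be the generic value of $f\in\tM(\Pi)$ on $Z$. The support conjecture \cite[Conjecture~1.4]{GLS2} is the statement
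\[
\rho_Z(f)=0\qquad\text{for all $f\in\cI$ and all maximal components $Z$.}
\]
If it holds in a degree $\br$, then the $\rho_Z$ form a basis of the dual of $U(\n)_\br$, by the proof of \cite[Theorem~7.4]{GLS2}. The dual basis $\cS(C,D)_\br$ is the \emph{semicanonical basis} in this degree.

Our first main result is the following classification.

\begin{Thm}\label{thm:class}
For a connected symmetrizable generalized Cartan matrix $C$ the following are equivalent:
\begin{itemize}
\item[(i)] The support conjecture holds for the minimal symmetrizer of $C$.
\item[(ii)] The support conjecture holds for every symmetrizer of $C$.
\item[(iii)] $C$ is symmetric or of type $B_2$.
\end{itemize}
If $C$ is symmetric, then $\cS(C,D)$ is Lusztig's semicanonical basis for every $D$.
\end{Thm}

In particular, the conjecture fails in the Dynkin types $B_n$, $C_n$ ($n\ge3$), $F_4$ and $G_2$. The last sentence of the theorem confirms, for symmetric $C$, the expectation of \cite{GLS2} that the basis does not depend on $D$.

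The second main result concerns large symmetrizers.

\begin{Thm}\label{thm:stable}
\leavevmode
\begin{itemize}
\item[(i)] For all $C$, $D$ and $\br$ there is a $k_0$ such that, for $k\ge k_0$, the support conjecture holds for $(C,kD)$ in degree $\br$, and $\cS(C,kD)_\br$ is independent of $k$.
\item[(ii)] If $C$ has a principal submatrix of type $D_{l+1}^{(2)}$ with $l\ge2$, then the support conjecture fails for every symmetrizer of $C$.
\end{itemize}
\end{Thm}

The stable values of the $\rho_Z$ in (i) are monodromy traces at very general lifts to $\C[[t]]$, which is the recipe used in \cite{F}. Part (ii) extends Fei's counterexample to all symmetrizers, and shows that $k_0$ cannot be chosen independently of $\br$.

We do not classify all pairs $(C,D)$. For non-minimal $D$ and matrices not covered by Theorem~\ref{thm:class}(iii) or Theorem~\ref{thm:stable}(ii), we do not know whether the conjecture holds in all degrees. The smallest such case is $G_2$ with twice the minimal symmetrizer.

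\subsection{}
Section~\ref{sec:recall} collects definitions. The positive results are proved in Section~\ref{sec:change} by resolution of singularities. In Section~\ref{sec:layers} we introduce maximal components on which certain elements of $\cI$ can be evaluated. In Section~\ref{sec:minimal} we arrange that the value is, up to sign, the number of members of a non-empty finite family of affine spaces. This completes the proof of Theorem~\ref{thm:class}. Section~\ref{sec:examples} contains an explicit counterexample of type $G_2$ and the proof of Theorem~\ref{thm:stable}(ii).

\subsection{Notation}
The ground field is $\C$, and $\dim$ means complex dimension. We write $\chi$ for the Euler characteristic with compact supports. References to \cite{GLS2} use the numbering of its first arXiv version.

\section{Preprojective algebras and convolution algebras}\label{sec:recall}

\subsection{Modules}
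We follow \cite{GLS1,GLS2}. Let $C=(c_{ij})$ be an $n\times n$ symmetrizable generalized Cartan matrix with symmetrizer $D=\diag(c_1,\dots,c_n)$. If $C$ is connected, then $D$ is minimal exactly when $\gcd(c_1,\dots,c_n)=1$, and every symmetrizer is a multiple of the minimal one. Put $H_i=\C[\vep_i]/(\vep_i^{c_i})$. This ring is self-injective, so free submodules are direct summands.

We call $i$ and $j$ \emph{neighbours} if $c_{ij}<0$. In this case let $g_{ij}=|\gcd(c_{ij},c_{ji})|$ and $f_{ij}=|c_{ij}|/g_{ij}$. Thus $f_{ji}=c_i/\gcd(c_i,c_j)$. The bimodule ${}_iH_j$ is the direct sum of $g_{ij}$ copies of
\[
(H_i\otimes_\C H_j)/(\vep_i^{f_{ji}}-\vep_j^{f_{ij}}).
\]
Each copy has the $H_i$-basis $\{\vep_j^e\mid e<f_{ij}\}$ and the $H_j$-basis $\{\vep_i^e\mid e<f_{ji}\}$. Multiplying within each copy and taking the coefficient of $\vep_i^{f_{ji}-1}$ gives a perfect pairing ${}_jH_i\times{}_iH_j\to H_j$. Hence maps ${}_jH_i\otimes M_i\to M_j$ correspond to maps $M_i\to{}_iH_j\otimes M_j$.

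A $\Pi$-module $M$ consists of $H_i$-modules $M_i$ and structure maps ${}_iH_j\otimes M_j\to M_i$. With suitable signs these assemble to
\[
M_i\xrightarrow{M_{i,\out}}\bigoplus_j{}_iH_j\otimes M_j\xrightarrow{M_{i,\inn}}M_i,
\]
and the defining relations are $M_{i,\inn}M_{i,\out}=0$. Let $\fac_i(M)$ be the cokernel of $M_{i,\inn}$. The module is \emph{locally free} if all $M_i$ are free, and $\rk(M)$ is then the vector of their ranks. The module $E_i$ is $H_i$, placed at the vertex $i$. Its rank vector is $\alpha_i$.

We call $M$ an \emph{$H$-module} if its non-zero structure maps all go from a smaller to a larger vertex. These are the modules over the algebra $H$ of \cite{GLS1} for the corresponding orientation. The locally free $H$-modules of rank $\br$ form a vector space $H(\br)$.

\subsection{Maximal components}
Let $\Pi(\br)$ be the variety of modules of rank $\br$ which have a filtration with factors among the $E_i$. The base change group $G(\br)$ acts on it. By \cite[Theorem~4.1]{GLS2},
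\begin{equation}\label{eq:dim}
\dim\Pi(\br)=\dim H(\br)=\dim G(\br)-q(\br),\qquad q(\br)=\tfrac12\,\br^TDC\br .
\end{equation}
The components of this dimension are called \emph{maximal}. We need the following consequence of \cite[Lemmas~3.1 and 3.6, Proposition~4.4]{GLS2}.

\begin{Prop}\label{prop:bundle}
Let $Z'$ be a maximal component whose generic module $N$ has $\fac_i(N)=0$, and let $p\ge1$. The middle terms of the sequences $0\to N\to M\to E_i^p\to0$, with $N$ generic in $Z'$, are dense in a maximal component. Every maximal component of non-zero rank arises in this way.
\end{Prop}

\subsection{Convolution}
The product in $\tM(\Pi)$ is $(f*g)(M)=\int_{U\subseteq M}f(U)g(M/U)\,d\chi$. For a word $\bi=(i_1,\dots,i_r)$, the value of $\theta_\bi=\theta_{i_1}*\cdots*\theta_{i_r}$ at $M$ is the Euler characteristic of the variety of ascending chains of submodules with factors $E_{i_1},\dots,E_{i_r}$. Put $\theta_i^{(p)}=\theta_i^p/p!$. The function
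\[
\Theta_\br=\theta_n^{(r_n)}*\cdots*\theta_1^{(r_1)}
\]
is the characteristic function of the locally free $H$-modules of rank $\br$. We normalize the Serre elements as
\[
\theta_{ij}=\sum_{a=0}^{1-c_{ij}}(-1)^a\,\theta_i^{(a)}*\theta_j*\theta_i^{(1-c_{ij}-a)}\qquad(i\ne j).
\]
They are primitive for the comultiplication $\Delta(f)(X,Y)=f(X\oplus Y)$, see \cite[Section~2.5]{GLS2}. So if $\cI$ vanishes on $X$ and on $Y$, it vanishes on $X\oplus Y$.

If the support conjecture holds for $(C,D)$, it holds for every principal submatrix of $C$ with the restricted symmetrizer.

\section{Change of symmetrizer}\label{sec:change}

\subsection{Lattices}
Fix $(C,D)$. Put $R=\C[[t]]$, $R_k=R/(t^k)$ and $\F=\C((t))$. Regard $\widehat H_i=\C[[\vep_i]]$ as an $R$-algebra via $t=\vep_i^{c_i}$. A \emph{lattice} is defined like a locally free $\Pi$-module, with $\widehat H_i$ in place of $H_i$. If $M$ is a lattice, then $M/t^kM$ is a locally free module over $\Pi(C,kD)$. Power series models of this kind are used in \cite{GLS3,F}, and families like those in the next lemma also appear in \cite{F}.

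For an $R$-scheme $S$ of finite type, $S(R_k)$ is a complex variety. If $S$ is smooth, then $S(R_{k+1})\to S(R_k)$ is an affine bundle.

\begin{Lem}\label{lem:lift}
For each $\br$ there are finitely many smooth $R$-schemes $S$, each with irreducible special fibre and a family of lattices of rank $\br$, with the following property. For every $k$, the modules parametrized by $S(R_k)$ are, up to isomorphism, dense in a maximal component $Z_k(S)$ for $\Pi(C,kD)$, and all maximal components of rank $\br$ occur. If $D$ is the identity matrix, the schemes and families are defined over $\C$.
\end{Lem}

\begin{proof}
Start with $\operatorname{Spec}R$ for $\br=0$. Given $S'$ with family $N$, and given $i$ and $p\ge1$, restrict to the open subscheme where $N_{i,\inn}$ is surjective. Discard it if its special fibre is empty. Otherwise let $S$ be the total space of the vector bundle $\Hom_{\widehat H_i}(\widehat H_i^p,\Ker N_{i,\inn})$. A point of $S$ defines a lattice $M$ with $M_i=N_i\oplus\widehat H_i^p$, by prescribing $M_{i,\out}$ on the new summand. Modulo $t^k$ this gives all extensions in Proposition~\ref{prop:bundle}, and the lemma follows by induction.
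\end{proof}

\subsection{Euler characteristics of truncations}
Let $P$ be a smooth irreducible separated $R$-scheme of finite type, and let $X\subset P$ be defined by a non-zero ideal $\mathfrak a$. Choose a log resolution $P'\to P$ of $t\mathfrak a$. Thus $P'$ is regular, the map is proper and is an isomorphism outside the zero locus of $t\mathfrak a$, and this ideal defines a strict normal crossings divisor on $P'$. A component of the divisor is \emph{horizontal} if it is not contained in the special fibre.

Let $E$ run over the components of the special fibre of $P'$ of multiplicity one. Let $\nu_E$ be the order of $\mathfrak a$ along $E$, and let $E^\circ$ be the set of points of $E$ which lie on no other component of the divisor. The next computation follows the method of Denef and Loeser \cite{DL2}.

\begin{Lem}\label{lem:trunc}
For all $k\ge1$ we have $\chi(X(R_k))=\chi(P(\C))-\sum_{\nu_E<k}\chi(E^\circ)$.
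\end{Lem}

\begin{proof}
A section $x\in P(R)$ along which $\mathfrak a$ has order less than $k$ lifts uniquely to $P'$. Since $t$ has order one along the lift, the lift meets a single component $E$ of the special fibre, and $E$ has multiplicity one. Sort the lifts by $E$ and by their orders of contact with the horizontal components. These components lie in the zero locus of $\mathfrak a$, so only finitely many classes occur. The orders of $\mathfrak a$ and of the Jacobian are constant on each class.

By the change of variables formula \cite[Theorem~3.2]{Lo}, the class of $P(R_k)\setminus X(R_k)$ in the completed Grothendieck ring is therefore a finite sum of terms $[E'](\mathbb L-1)^e\mathbb L^m$. Here $e$ is the number of horizontal components met, and $E'\subseteq E$ is the corresponding stratum. The Euler characteristic is well defined on such expressions \cite[Section~6]{DL1}. It kills the terms with $e>0$, and those with $e=0$ give $\sum_{\nu_E<k}\chi(E^\circ)$. Finally, $\chi(P(R_k))=\chi(P(\C))$.
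\end{proof}

We use the Euler characteristic $\chi_S$ of the motivic Serre invariant \cite[Theorem~5.4, Proposition~5.8]{N}. It is an additive and multiplicative invariant of $\F$-varieties $Y$, and it vanishes if $Y(\F)=\varnothing$. If $Y$ is smooth and proper, and $\mathcal Y$ is a smooth $R$-model with $\mathcal Y(R)=Y(\F)$, then $\chi_S(Y)=\chi(\mathcal Y(\C))$. By \cite[Corollary~6.5]{N}, $\chi_S$ is the trace of monodromy.

\begin{Lem}\label{lem:limit}
If $P_\F$ is proper and $P(R)=P(\F)$, then $\chi(X(R_k))=\chi_S(X_\F)$ for all large $k$.
\end{Lem}

\begin{proof}
Every intersection of horizontal components, including $P'$ itself, is regular and proper over $P$. Its smooth locus over $R$ is thus a model of its generic fibre as above. Inclusion and exclusion gives $\chi_S(P_\F\setminus X_\F)=\sum_E\chi(E^\circ)$. Also $\chi_S(P_\F)=\chi(P(\C))$. Now apply Lemma~\ref{lem:trunc}.
\end{proof}

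\subsection{Proof of Theorem~\ref{thm:stable}(i)}
Let $M$ be a lattice of rank $\br$. Let $P$ be the product over $i$ of the Weil restrictions, from $\widehat H_i$ to $R$, of the varieties of complete flags in $M_i$. It satisfies the hypotheses of Lemma~\ref{lem:limit}. A word $\bi$ of degree $\br$ turns a point of $P$ into a chain in $M$. Let $X_\bi\subseteq P$ be the closed subscheme where this chain consists of submodules. Then
\begin{equation}\label{eq:flag}
\theta_\bi(M/t^kM)=\chi(X_\bi(R_k)).
\end{equation}
If $X_\bi=P$, this number is independent of $k$ and equals $\chi_S(P_\F)$. So in all cases it equals $\chi_S(X_{\bi,\F})$ for large $k$.

The following lemma is due to Fei \cite{F}, who states it for monodromy traces. We include the short argument.

\begin{Lem}\label{lem:serre}
The linear form $\bi\mapsto\chi_S(X_{\bi,\F})$ on the free algebra vanishes on the Serre ideal.
\end{Lem}

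\begin{proof}
Fix words $\bi',\bi''$ and $i\ne j$, and put $b=-c_{ij}$. Let $Y$ be the $\F$-variety of chains in $M_\F$ which consist of steps of type $\bi'$, then one factor $T$ of rank $(b+1)\alpha_i+\alpha_j$, then steps of type $\bi''$. The flag variety of the word $\bi'\,i^a\,j\,i^{b+1-a}\,\bi''$ maps to $Y$. Its image lies in the closed subset where $T_{i,\out}T_{i,\inn}=0$.

Stratify this subset so that each stratum either has no $\F$-point, or is one on which $T_{i,\inn}$ and $T_{i,\out}$ have constant ranks $r'$ and $r''$ over the field $\F_i=\C((\vep_i))$, with free kernels and images. Only strata of the second kind contribute. Over such a stratum the map is a trivial fibration. The fibre is the Weil restriction of the variety of complete flags in $\F_i^{b+1}$ whose $a$th member lies between $\Ima T_{i,\inn}$ and $\Ker T_{i,\out}$. Its invariant $\chi_S$ is
\[
a!\,(b+1-a)!\,\binom{b+1-r'-r''}{a-r'}.
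\]
The relation $T_{i,\inn}T_{i,\out}=0$ gives $r'+r''\le b$. Hence the alternating sum of these binomial coefficients is zero.
\end{proof}

Let $S$ be as in Lemma~\ref{lem:lift}. For each $k$, all words of degree $\br$ take their generic values on a dense open subset of $S(R_k)$. Since $\C$ is uncountable, we can choose compatible points in all of these subsets. They define a lattice $M$ with
\[
\rho_{Z_k(S)}(\theta_\bi)=\theta_\bi(M/t^kM)\qquad\text{for all $k$ and $\bi$.}
\]
For large $k$ the right-hand side is $\chi_S(X_{\bi,\F})$. This is independent of $k$, and it kills $\cI$ by Lemma~\ref{lem:serre}. As there are finitely many $S$ and $\bi$, Theorem~\ref{thm:stable}(i) follows. \qed

\subsection{The symmetric case}

\begin{Prop}\label{prop:sym}
If $C$ is connected and symmetric, then the support conjecture holds for every symmetrizer, and the resulting basis is Lusztig's.
\end{Prop}

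\begin{proof}
Let $D$ be the identity matrix, so that the symmetrizers are the $kD$. Each $S$ in Lemma~\ref{lem:lift} comes from a smooth irreducible complex variety $S_0$. For a word $\bi$, the flag schemes form a closed subscheme of $P_0\times S_0$, where $P_0$ is a product of flag varieties. We may assume that its ideal is non-zero, and we choose a log resolution. By generic smoothness we can shrink $S_0$ so that the resolution, and all intersections of components of its divisor, are smooth over $S_0$.

Pull back along any $x\in S_0(R)$. This gives a log resolution as in Lemma~\ref{lem:trunc}, with smooth special fibre and with all $\nu_E=0$. So the number \eqref{eq:flag} is independent of $k$, and
\[
\rho_{Z_k(S)}(\theta_\bi)=\rho_{Z_1(S)}(\theta_\bi)\qquad\text{for all $k$.}
\]
For $k=1$ we are in Lusztig's setting. There the Serre relations hold \cite{L1}, and the $\rho_Z$ are dual to the semicanonical basis \cite{L2}.
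\end{proof}

\subsection{Type $B_2$}
Let $c_{12}=-1$, $c_{21}=-2$ and $D=\diag(2,1)$. By \cite[Section~8.2.2]{GLS2}, the generic module of each maximal component is rigid, and the indecomposable rigid modules have rank $(1,0)$, $(0,1)$, $(1,1)$, $(1,2)$ or $(2,2)$. The only one of rank $(2,2)$ has no submodule and no factor module isomorphic to $E_2$. The case $k=1$ of the next result is a direct consequence of this classification.

\begin{Prop}\label{prop:B2}
The support conjecture holds for $(C,kD)$ for all $k$.
\end{Prop}

\begin{proof}
Let $M$ be generic in $Z_k(S)$. Then $\ov M=M/tM$ is generic in $Z_1(S)$, hence rigid. An extension $0\to\ov M\to X\to M\to0$ splits over $R_k$, because $M$ is $R_k$-free. So it reduces modulo $t$ to a self-extension of $\ov M$. That extension splits, which yields a retraction $X\to\ov M$. Thus $\Ext^1(M,\ov M)=0$.

Since $tM$ is filtered by copies of $\ov M$, the map $\End(M)\to\End(\ov M)$ is surjective with nilpotent kernel. Hence $M$ is a direct sum of locally free modules whose reductions are indecomposable and rigid. It suffices to show that $\cI$ vanishes on each summand. The Serre elements have degrees $(2,1)$ and $(1,3)$, so only a summand of rank $(2,2)$ matters. In this degree $\cI$ is spanned by $\theta_2*\theta_{12}$ and $\theta_{12}*\theta_2$. Both vanish, since the summand has no submodule and no factor module $E_2$.
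\end{proof}

\section{Modules with three layers}\label{sec:layers}

Assume that $1$ and $2$ are neighbours. Throughout this section and the next, we write
\[
c=c_1,\qquad s=\vep_1,\qquad A=H_1=\C[s]/(s^c),\qquad b=|c_{12}|.
\]
Thus ${}_1H_2\cong A^b$. For a locally free $H$-module $N$ with $N_1=0$, let $\wti N$ be the free $A$-module $\bigoplus_l{}_1H_l\otimes N_l$.

\subsection{A family of maximal components}
Let $K\subseteq\wti N$ be a free submodule of rank $a\ge1$, and let $\gamma\colon\wti N\to A^h$ be a surjection with $\gamma(K)=0$. Define $M=M(N,K,\gamma)$ by adding $M_1=A^h\oplus K$ to $N$. The map $M_{1,\inn}$ is $\gamma$, and $M_{1,\out}$ is zero on $A^h$ and the inclusion on $K$. This is a $\Pi$-module, with layers $A^h$, $N$ and $K$ from bottom to top.

\begin{Lem}\label{lem:generic}
For fixed $\rk(N)$, $a$ and $h$, the modules $M(N,K,\gamma)$ are dense in a maximal component.
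\end{Lem}

\begin{proof}
They are $E$-filtered. A point of $\Pi(\br)$ of this form is given by $N$, a free submodule $B\subset M_1$ of rank $h$, an injection $M_1/B\to\wti N$, and a surjection from its cokernel onto $B$. With $r=\rk\wti N$, these data form an irreducible variety of dimension
\[
\dim H(\rk N)+c\,\bigl(ah+ar+h(r-a)\bigr)=\dim H(\br).\qedhere
\]
\end{proof}

\subsection{Values of Serre elements}
The next lemma makes the splitting arguments of \cite[Lemma~6.3]{GLS2} and \cite{S} quantitative. We write $\mu(Y)$ for the minimal number of generators of an $A$-module $Y$.

\begin{Lem}\label{lem:value}
Let $X$ be locally free of rank $(b+1)\alpha_1+\alpha_2$. Assume that $X_1=X'\oplus X''$ with $\Ima X_{1,\inn}\subseteq X'\subseteq\Ker X_{1,\out}$. If
\[
\mu(\Ima X_{1,\inn})=\rk X'\quad\text{and}\quad\mu(\Ima X_{1,\out})=\rk X'',
\]
then $\theta_{12}(X)=(-1)^{\rk X'}$. Otherwise $\theta_{12}(X)=0$. In particular, $\theta_{12}(X)=0$ if $X'=0$ or $X''=0$.
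\end{Lem}

\begin{proof}
Up to its sign, the $a$th term of $\theta_{12}(X)$ is the Euler characteristic of the variety of free submodules of rank $a$ between $\Ima X_{1,\inn}$ and $\Ker X_{1,\out}$. Choose bases of $X'$ and $X''$ which put the two maps into Smith normal form. The diagonal torus acts on this variety, and its fixed points are spanned by subsets of the basis. Such a subset must contain $\mu(\Ima X_{1,\inn})$ given elements, and must avoid $\mu(\Ima X_{1,\out})$ others. The alternating sum vanishes unless no further basis element remains. The last claim holds because both images need at most $b$ generators.
\end{proof}

Fix a rank vector $\bw\le\rk(N)$ with $w_2\ge1$, and an integer $0\le h'\le h-b$. Define
\begin{equation}\label{eq:f}
f=\theta_1^{(h')}*\Theta_{\bw-\alpha_2}*\theta_{12}*\theta_1^{(h-h'-b)}*\Theta_{\rk(N)-\bw+(a-1)\alpha_1}\in\cI .
\end{equation}
Let $\cX$ be the set of tuples $(U,V,L,B,B')$ of the following kind:
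\begin{itemize}
\item $U\subset V\subseteq N$ are locally free submodules of ranks $\bw-\alpha_2$ and $\bw$;
\item $L\subseteq K\cap\wti V$ is free of rank one, and $L\not\subseteq\wti U$;
\item $B\subset B'\subseteq A^h$ are free of ranks $h'$ and $h'+b$, with $\gamma(\wti U)\subseteq B$ and $\gamma(\wti V)\subseteq B'$;
\item the image of $\wti V$ in $B'/B$ needs $b$ generators.
\end{itemize}

\begin{Prop}\label{prop:formula}
We have $f(M(N,K,\gamma))=(-1)^b\chi(\cX)$.
\end{Prop}

\begin{proof}
The value is an integral over chains $M^1\subseteq M^2\subseteq M^3\subseteq M^4\subseteq M$. Let $z\in\C^*$ act by $z$ on $A^h$, by $z^{-1}$ on $K$, and trivially on $N$. This only rescales structure maps, so it preserves the chains and the integrand. We may therefore restrict to chains which are compatible with the decomposition $M_1=A^h\oplus K$.

The submodule $M^1$ is some $B\subseteq\Ker M_{1,\out}=A^h$, and $M^2=B\oplus U$. Since $M/M^4$ must be an $H$-module and $\gamma$ is surjective, we have $M^4=A^h\oplus V\oplus L$. By Lemma~\ref{lem:value}, the integrand is non-zero exactly when $M^3=B'\oplus V\oplus L$ and the listed conditions hold. It is then $(-1)^b$.
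\end{proof}

\section{Minimal symmetrizers}\label{sec:minimal}

\subsection{A block Toeplitz determinant}

\begin{Lem}\label{lem:toeplitz}
Let $X$ be a free $A$-module, and let $T\subseteq X$ be a $\C$-subspace of dimension $cu$. Assume that
\[
\dim(T\cap s^eX)\le(c-e)u\qquad\text{for }0<e<c.
\]
Then some $A$-linear map $X\to A^u$ restricts to a bijection on $T$.
\end{Lem}

\begin{proof}
Choose a basis $(x_i)$ of $X$. The conclusion is an open condition on $T$, invariant under rescaling $s$ and the $x_i$. So we may replace $T$ by its initial subspace for an order in which lower powers of $s$ come first. This does not change the numbers $\dim(T\cap s^eX)$. Now $T$ is spanned by monomials $s^ex_i$.

Write a general $A$-linear map as $x_i\mapsto\sum_{j,d}z_{i,j,d}\,s^dy_j$, where $(y_j)$ is the basis of $A^u$. Its restriction to $T$ is a square matrix. The entry in column $s^ex_i$ and row $s^ry_j$ is $z_{i,j,r-e}$, or zero if $r<e$. Choose distinct real numbers $\xi_i,\eta_j\in(0,1)$, and give $z_{i,j,d}$ the weight $(d+\eta_j-\xi_i)^2$. The term of the determinant belonging to a bijection from columns to rows then has weight
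\[
\sum\bigl((r+\eta_j)-(e+\xi_i)\bigr)^2 .
\]
By the rearrangement inequality, this sum is minimized only by the bijection which matches the numbers $e+\xi_i$ with the numbers $r+\eta_j$ in increasing order. The hypothesis says that this bijection has $r\ge e$ throughout. So its term is non-zero, and no other term cancels it.
\end{proof}

\subsection{A cyclic module}
Assume that $C$ is connected, and that every vertex $l>1$ has a neighbour smaller than $l$. Assume also that $f_{21}\ge2$, and that one of the following holds:
\begin{itemize}
\item[(a)] $g_{12}(f_{21}-1)\ge2$ and $\gcd(c_1,\dots,c_n)=1$;
\item[(b)] $\gcd(c_l\mid l\ne2)=1$.
\end{itemize}
Let $p$ be the element $s$ of the first copy in ${}_1H_2$. For an $H$-module $W$ with $W_1=A$, let $W[e]$ be the quotient of $W$ by the submodule generated by $s^eW_1$.

\begin{Lem}\label{lem:W}
There is a locally free $H$-module $W$, generated by $W_1=A$, such that:
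\begin{itemize}
\item[(i)] $\gcd(\dim W_1,\dots,\dim W_n)=1$.
\item[(ii)] $\dim W[e]_l\le\frac ec\dim W_l$ for all $l$ and $0\le e\le c$. For each $0<e<c$ the inequality is strict for some $l\ge2$.
\item[(iii)] $\rk W_2\ge2$, and there is a surjection $\pi\colon W_2\to H_2$ such that the composition of $A\to{}_1H_2\otimes W_2$ with $1\otimes\pi$ sends $1$ to $p$.
\end{itemize}
\end{Lem}

\begin{proof}
We define $W_l$ inductively as a quotient of the free $H_l$-module
\[
Y_l=\bigoplus_{j<l}{}_lH_j\otimes W_j .
\]
Put $Y_l[e]=\bigoplus_{j<l}{}_lH_j\otimes W[e]_j$, which is a quotient of $Y_l$. For $l>2$ take $W_l=Y_l$ if $Y_l$ has rank one. Otherwise take $W_l=Y_l/H_ly$ with $y$ generic. Then the image of $y$ in each $Y_l[e]$ generates a cyclic submodule of the largest possible length.

For $l=2$ we have $Y_2={}_2H_1$. In case (b) take $W_2=Y_2$. In case (a) take $W_2=Y_2/H_2y$, where $y$ is the element $1$ of the first copy if $f_{21}\ge3$, and of the second copy otherwise. This $y$ also has the largest possible length in each $Y_2[e]$, since it generates its copy as a bimodule. It pairs to zero with $p$. As $p$ belongs to an $H_2$-basis of ${}_1H_2$, pairing with $p$ gives the surjection $\pi$ in (iii).

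We have $\dim Y_l=\sum_{j<l}|c_{jl}|\dim W_j$. So a common divisor of all $\dim W_l$ divides $c_1$ and all $c_l$ with $l>2$. In case (a) it also divides $c_2$. This proves (i).

By induction, $\dim Y_l[e]\le\frac ec\dim Y_l$. Suppose that $W_l=Y_l/H_ly$, let $r=\rk Y_l$, and let $\lambda$ be the length of $y$ in $Y_l[e]$. Then $\dim Y_l[e]\le r\lambda$, and hence
\[
\dim W[e]_l=\dim Y_l[e]-\lambda\le\Bigl(1-\frac1r\Bigr)\dim Y_l[e]\le\frac ec\dim W_l .
\]
Equality holds for $l=1$. If it holds for all $l$, then $c$ divides every $e\dim W_l$, so $c$ divides $e$ by (i).
\end{proof}

\subsection{The general counterexample}

\begin{Prop}\label{prop:main}
Under the assumptions of the previous subsection, the support conjecture fails for $(C,D)$.
\end{Prop}

\begin{proof}
We use the function \eqref{eq:f} with $h=b$, $h'=0$ and $\bw=\rk(W)-\alpha_1$. Thus $B=0$ and $B'=A^b$, and the points of $\cX$ are triples $(U,V,L)$. We will choose $N$ and $a$ so that $\chi(\cX)>0$ for generic $(K,\gamma)$.

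Let $H^\circ$ be the algebra $H$ for the vertices $2,\dots,n$, and let $J_2,\dots,J_n$ be its indecomposable injective modules. They are locally free \cite{GLS1}. We take for $N$ an injective $H^\circ$-module. Being rigid, it has a dense orbit in $H(\rk N)$. So by Lemma~\ref{lem:generic} and Proposition~\ref{prop:formula}, the inequality $\chi(\cX)>0$ will disprove the conjecture.

\emph{Step 1: Dimensions.}
Since $N$ is injective, the maps $N_l\to\bigoplus_{j>l}{}_lH_j\otimes N_j$ are surjective. Choosing $V_n,\dots,V_2$ and then $U_2$, we see that the pairs $U\subset V$ form a tower $\cF$ of Grassmann bundles over the rings $H_l$. Hence $\cF$ is smooth and irreducible. Adding a summand $J_l$ to $N$ raises its dimension by $c_lw_l=\dim W_l$.

Let $\Gamma$ be the variety of surjections $\gamma\colon\wti N\to A^b$. For $0<e<c$ let $\cG_e$ be the variety of tuples $(U,V,L,\gamma)$, where $L\subseteq\wti V$ is free of rank one, $\gamma(\wti U+L)=0$, and the image of $L$ in $\wti V/\wti U\cong A^b$ lies in $s^eA^b$ but not in $s^{e+1}A^b$. The condition on $L$ has codimension $be$. The condition on $\gamma$ has codimension $b(c\rk\wti U+c-e)$. So each $\cG_e$ is smooth and irreducible of dimension $\dim\Gamma+d$, where
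\[
d=\dim\cF+c(\rk\wti V-1)-cb(\rk\wti U+1)
\]
does not depend on $e$.

Let $\ov\gamma\colon\wti V/\wti U\to A^b$ be induced by $\gamma$. At a point of $\cX$ the image of $\ov\gamma$ needs $b$ generators, so its kernel lies in $sA^b$. Thus every point of $\cX$ lies in some $\cG_e$. Let $\cG\subseteq\cG_1$ be the open subset where $\Ker\ov\gamma$ equals the image of $L$. Every point of $\cG$ with $L\subseteq K$ belongs to $\cX$.

Let $\cP$ be the variety of pairs $(K,\gamma)$ with $\Ker(\gamma)/K\cong A^u$. The condition $L\subseteq K$ has codimension $cu$. Therefore
\begin{equation}\label{eq:upper}
\dim\cX\le d-cu\qquad\text{for generic }(K,\gamma)\in\cP .
\end{equation}

\emph{Step 2: A special point.}
Let $V$ be the restriction of $W$ to the vertices $2,\dots,n$. Let $U\subset V$ be given by $U_2=\Ker\pi$, and let $L=\Ima W_{1,\out}$. By Lemma~\ref{lem:W}(ii) with $e=c-1$, the module $L$ is free of rank one. Its image in $\wti V/\wti U={}_1H_2$ is $Ap$. Choose $\ov\gamma\colon{}_1H_2\to A^b$ with kernel $Ap$, and let $\beta_0\colon\wti V\to A^b$ be the induced map. Let $\beta_1,\dots,\beta_\tau$ be a $\C$-basis of $\Hom_A(\wti V,A^b)$.

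Let $J$ be an injective hull of $V$, and put
\[
N=N'\oplus N'',\qquad N'=J^{\tau+1},\qquad N''=\bigoplus_{l\ge2}J_l^{m_l}.
\]
Number the copies of $J$ from $0$ to $\tau$, and embed $V$ in copy $0$. Let $\gamma$ extend $\beta_i$ on copy $i$, and let it be zero on $\wti N''$. This defines a point $x\in\cG$.

The projection $\cG\to\Gamma$ is a submersion at $x$. Indeed, $\gamma$ can be varied freely on a complement of $\wti V$. Moreover $\operatorname{Aut}(N)$ acts on $\cG$, and adding a multiple of copy $0$ to copy $i$ changes $\gamma|_{\wti V}$ by a multiple of $\beta_i$. So the tangent space $T_x$ to the fibre at $x$ has dimension $d$.

Consider the map from $T_x$ to $X=\Ker(\gamma)/L$ which records the motion of $L$. As $W$ is generated by $W_1$, a tangent vector which fixes $L$ also fixes $V$. So the kernel consists of the maps $\phi\colon U_2\to H_2$ with $\ov\gamma\circ(1\otimes\phi)=0$. If $b\ge2$, then $Ap$ does not contain the element $\vep_2^{c_2-1}$ of the last copy in ${}_1H_2$, and this forces $\phi=0$. If $b=1$, then ${}_1H_2=A$, $\vep_2=s^{f_{21}}$ and $\Ker\ov\gamma=sA$, so the condition is $\Ima\phi\subseteq\vep_2H_2$. Such $\phi$ are tangent to $\cG$, because they change $p$ by multiples of $s^{f_{21}}$. Hence the kernel has dimension
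\[
\delta=\begin{cases}0&\text{if }b\ge2,\\(c_2-1)(w_2-1)&\text{if }b=1.\end{cases}
\]
Let $T\subseteq X$ be the image of $T_x$. It has dimension $d-\delta$.

\emph{Step 3: The choice of the $m_l$.}
Deforming $V$ to the graph of a map $V\to N''$ preserves all conditions. Comparing dimensions, we get
\[
T=T'\oplus\bigoplus_{l\ge2}T_l^{m_l}.
\]
Here $T'$ is the corresponding space for $N'$, and $T_l\subseteq\wti J_l$ is the image of $\Hom(V,J_l)$ under evaluation at a generator of $L$. A map $V\to J_l$ lands in $s^e\wti J_l$ under this evaluation exactly when it kills the submodule generated by $s^{c-e}L$. Since $J_l$ is injective, it follows that
\[
\dim T_l=\dim W_l,\qquad\dim(T_l\cap s^e\wti J_l)=\dim W[c-e]_l .
\]
By Lemma~\ref{lem:W}(i) we can choose all $m_l$ as large as we like, subject to $\dim T=cu$ for an integer $u$. If all $m_l\ge c\dim T'$, then Lemma~\ref{lem:W}(ii) gives $\dim(T\cap s^eX)\le(c-e)u$ for $0<e<c$. So Lemma~\ref{lem:toeplitz} yields a map $X\to A^u$ which is bijective on $T$. Let $K/L$ be its kernel.

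The variety of pairs consisting of a point of $\cG$ and a submodule $K$ with $L\subseteq K\subseteq\Ker\gamma$ is smooth of dimension $\dim\cP+\delta$. At $(x,K)$, the differential of its projection to $\cP$ has a kernel of dimension $\delta$. Hence this projection is dominant. Together with \eqref{eq:upper}, we conclude that $\cX$ is non-empty of dimension at most $\delta$ for generic $(K,\gamma)$. If $\delta=0$, then $\cX$ is finite and we are done.

\emph{Step 4: The case $\delta>0$.}
Here $b=1$. For generic $K$, the variety of all pairs $(V,L)$ with $L\subseteq K\cap\wti V$ has dimension at most
\[
\dim\cF+c(\rk\wti V-1)-c(u+1)=\delta+c\rk\wti U .
\]
This bound does not depend on the $m_l$, so we may assume that $m_2-w_2$ exceeds it.

We claim that $L$ generates $V_2$ for every such pair. Otherwise there is a non-zero $H_2$-linear map $\lambda\colon V_2\to\C$ which kills the submodule generated by $L$. Let $z$ run through a complement of $V\cap\operatorname{soc}(J_2^{m_2})$ in $\operatorname{soc}(J_2^{m_2})$. Replacing $V_2$ by $\{v+\lambda(v)z\mid v\in V_2\}$ gives distinct pairs with the same $L$. They form a family of dimension at least $m_2-w_2$, a contradiction.

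Now let $(U,V,L)\in\cX$. By the claim, the image of $L$ in $\wti V/\wti U=A$ is not contained in $\vep_2A=s^{f_{21}}A$. As $\ov\gamma$ kills this image, we get $\vep_2\ov\gamma=0$. Also $\ov\gamma\ne0$. It follows that $(U',V,L)\in\cX$ if and only if $U_2'+\vep_2V_2=U_2+\vep_2V_2$. These $U'$ form an affine space of dimension $\delta$. Since $\dim\cX\le\delta$, the set $\cX$ is a disjoint union of finitely many such spaces. Hence $\chi(\cX)>0$.
\end{proof}

\subsection{The remaining matrices}

\begin{Prop}\label{prop:except}
Let $C$ be connected of size $3$ with symmetrizer $D=\diag(2,1,2)$. Assume that $c_{12}=-1$ and $c_{32}\in\{0,-1\}$. Then the support conjecture fails for $(C,D)$.
\end{Prop}

\begin{proof}
Here $c=2$ and $b=1$. We regard $(N,K)$ as an $H$-module $N^+$ with $N_1^+=K$, and $\gamma$ as a map on $\ov N=\wti N/K$. In both cases below $N^+$ is generic, $N_2={}_2H_1\otimes K=K$ as a vector space, and $w_2=2$. So $V_2=L$ for all pairs $(V,L)$ with $L\subseteq K\cap\wti V$, and $\ov V=\wti V/L$ is a free submodule of $\ov N$. Let $r$ be its rank. We use \eqref{eq:f} with $h'=r-1$ and $h=r+1$.

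Call the Euler characteristic of the fibre of $\cX$ over $(V,L)$ the \emph{weight} of this pair. A generator $v$ of $L$ has the component $1\otimes sv+s\otimes v$ in $A\otimes V_2$. If $U_2\ne sL$, then $\wti U+L=\wti V$, and there is no contribution. If $U_2=sL$, then $L\not\subseteq\wti U$, and the image $\ov U$ of $\wti U$ has codimension one in $\ov V$. We need two facts.
\begin{itemize}
\item[(1)] If $\gamma$ is injective on $\ov V$, the weight is $0$. Indeed, $\gamma(\ov U)$ then needs $r$ generators and does not fit into $B$.
\item[(2)] If the kernel of $\gamma$ on $\ov V$ is $\C sy$ with $y\notin\ov U$, the weight is $1$. Indeed, $\gamma(\ov U)$ is then free of rank $r-1$, so it equals $B$. The image of $\gamma(y)$ in $A^h/B$ is a non-zero element of the socle, so the choices of $B'$ form an affine space.
\end{itemize}

\emph{Case 1: The vertices $1$ and $3$ are neighbours.}
Let $Q$ be the indecomposable projective $H$-module at the vertex $1$. Take $N^+=Q^2$ and $\bw=\rk(Q)-\alpha_1$. Then $V$ is determined by $L\subset A^2$. The cokernel $\ov Q$ of $Q_{1,\out}$ is an $A$-bimodule, and $\ov N=\ov Q^2$ and $\ov V=\ov Q\otimes_AL$. The right $A$-module $E=\ov Q/s\ov Q$ has dimension $r$. It contains a copy of $A$ coming from the vertex $2$, because $Q_{1,\out}$ is already injective on its component at the vertex $3$. In particular $r\ge2$.

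The pairs consisting of $L$ and a line in $\ov V/s\ov V$ form an irreducible variety of dimension $r+1$. It maps to $\PP(\ov N/s\ov N)=\PP(E^2)$. For $L=A(1,z)$ the map is $(z,y)\mapsto(y,yz)$, so it is generically injective.

Write $\gamma=\gamma_0+s\gamma_1$ with respect to a basis of $\ov N$. The kernel of $\gamma_0$ is a generic subspace of codimension $r+1$ in $E^2$. So it contains the lines of a non-empty finite set of pairs, and all these pairs satisfy the open condition $y\notin\ov U$. If $L$ does not occur among them, then (1) applies. If it does, then $\gamma_0$ has a one-dimensional kernel on $\ov V/s\ov V$, by finiteness. As $\gamma_0$ is not surjective on $\ov V/s\ov V$, for generic $\gamma_1$ no lift of this kernel to $\ov V$ is killed by $\gamma$. So (2) applies, and $\chi(\cX)>0$.

\emph{Case 2: The vertices $1$ and $3$ are not neighbours.}
Then $c_{32}=-1$. Take $K=A^3$ and $N_3=H_3^2$, with a generic $\C$-linear structure map $\kappa\colon N_2=K\to N_3$. Let $w_3=1$. Now $r=1$, and $\ov N$ is $K$ with $s$ replaced by $-s$. So $\Ker\gamma$ corresponds to a free submodule $L_0=Av_0$ of $K$.

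The weight is $0$ if $sL\ne sL_0$, by (1). It is also $0$ if $L=L_0$, since then $\gamma(\wti V)=0$. By (2) it is $1$ for the remaining $L$. These have the form $A(v_0+x)$ with $0\ne x\in sK/sL_0$. The condition $\kappa(L)\subseteq V_3$ means that
\[
V_3=H_3\,\kappa(sv_0)\qquad\text{and}\qquad\kappa(v_0)+\kappa(x)\in V_3 .
\]
For generic $\kappa$, the induced map $sK/sL_0\to N_3/V_3$ of two-dimensional spaces is bijective, and $\kappa(v_0)\notin V_3$. So there is exactly one solution $x$, and it is non-zero. Hence $\chi(\cX)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}
Propositions~\ref{prop:sym} and \ref{prop:B2} give (iii)$\Rightarrow$(ii) and the last assertion. The implication (ii)$\Rightarrow$(i) is trivial.

Assume (i), let $D$ be minimal, and suppose that $C$ is not symmetric. Let $i,j$ be neighbours with $f_{ji}\ge2$. We can renumber the vertices so that $(i,j)=(1,2)$ and every later vertex has a smaller neighbour. So Proposition~\ref{prop:main} shows that
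\begin{equation}\label{eq:rest}
g_{ij}=1,\qquad f_{ji}=2,\qquad\gcd(c_l\mid l\ne j)>1 .
\end{equation}
If $f_{ij}\ge2$, the same argument gives $f_{ij}=2$. This is impossible, since $f_{ij}$ and $f_{ji}$ are coprime. Hence $c_i=2c_j$.

Thus along each edge the entries of $D$ are equal or differ by a factor $2$. So they are powers of $2$, and one of them is $1$. By the last condition in \eqref{eq:rest}, the vertex $j$ is the only one with $c_j=1$. This holds for every edge with $c_i\ne c_j$, so all other entries of $D$ equal $2$, and $g_{ij}=1$ for all neighbours $i$ of $j$. If $n\ge3$, then $C$ has a principal submatrix as in Proposition~\ref{prop:except}, which contradicts (i). So $n=2$, and $C$ is of type $B_2$. \qed

\section{Examples}\label{sec:examples}

\subsection{Type $G_2$}
Let $c_{12}=-1$, $c_{21}=-3$ and $D=\diag(3,1)$, so that $A=\C[s]/(s^3)$. Let $Y$ be the vector space underlying $A$, and put $N_2=Y\oplus Y$. Let $K\subset A\otimes N_2$ be spanned by the elements $1\otimes(z,0)+s\otimes(0,z)$ with $z\in Y$. Let $\gamma\colon A\otimes N_2\to A$ be given by $\gamma(z,z')=z'-sz$.

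The module $M=M(N,K,\gamma)$ has rank $(4,6)$. Its endomorphisms are spanned by the multiplications by elements of $A$ and by $\Hom_A(K,A)$. So $\dim\End(M)=12=q(4,6)$, and by \eqref{eq:dim} its orbit is dense in a maximal component.

For $w_2=2$ the possible $V_2$ are the planes $\C z\oplus\C z$. The map $\gamma$ has a non-zero kernel on such a plane only for $z\in\C s^2$. Hence $\cX$ is a single point, and
\[
\bigl(\theta_2*\theta_{12}*\theta_2^{(4)}*\theta_1^{(2)}\bigr)(M)=-1 .
\]

\subsection{Type $D_{l+1}^{(2)}$}
We prove Theorem~\ref{thm:stable}(ii). The diagram is a path with vertices $1,\dots,l+1$ and all $g_{ij}=1$. The symmetrizers are $\diag(k,2k,\dots,2k,k)$. Put $m=2k$ and $A=\C[s]/(s^m)$, and regard $R_k$ as the subring generated by $t=s^2$. A subscript $d$ on a polynomial ring denotes the polynomials of degree at most $d$.

Define an $H$-module $N$ by
\[
N_1=R_k[y]_{m-1},\qquad N_2=\cdots=N_l=A[y]_{m-1},\qquad N_{l+1}=R_k[y]_m .
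\]
The maps $A\otimes N_1\to N_2\to\cdots\to N_l$ are identities. The map $N_l\to A\otimes N_{l+1}=A[y]_m$ is multiplication by $y-s$. Let $M$ be obtained by adding a summand $A$ at the vertex $l$, which is killed by $M_{l,\out}$ and receives the evaluation map $A[y]_m\to A$, $y\mapsto s$. This is an $E$-filtered $\Pi$-module of rank
\[
\br=m(1,\dots,1)+\alpha_l+\alpha_{l+1}.
\]
Since $(1,\dots,1)$ lies in the kernel of $C$, we have $q(\br)=k$.

An endomorphism of $M$ induces one of $N$, and is determined by it because $\fac_l(M)=0$. An endomorphism of $N$ is determined by an $R_k$-linear map of $R_k[y]_m$ which preserves $R_k[y]_{m-1}$ and commutes with $y$ there. Such a map is a scalar in $R_k$. So $\dim\End(M)\le q(\br)$, and the orbit of $M$ is dense in a maximal component.

Consider
\[
f=\theta_{l+1}*\theta_{l,l+1}*\theta_{l-1}*\cdots*\theta_1*(\theta_{l+1}*\theta_l*\cdots*\theta_1)^{m-1}\in\cI .
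\]
Let $z\in\C^*$ act by $z^i$ on $N_i$ and by $z^{l+2}$ on the new summand. As in Proposition~\ref{prop:formula}, we may restrict to fixed chains and apply Lemma~\ref{lem:value}. The factor on which $\theta_{l,l+1}$ is evaluated must contain the new summand. The rest of the chain is then given by complete flags $(F_a)$ in $N_1$ and $(G_a)$ in $N_{l+1}$ with
\[
F_a+yF_a\subseteq G_{a+1}\qquad\text{for all }a .
\]
We obtain $f(M)=-\chi(\cX')$, where $\cX'$ is the set of such pairs of flags for which evaluation at $s$ vanishes on $G_1$ but not on $G_2$. The other condition in Lemma~\ref{lem:value} is automatic, because $F_1+yF_1=G_2$.

These flags are easy to list. Let $\lambda$ be a linear form with kernel $G_m$. Both $\lambda$ and $\lambda(y\,\cdot\,)$ vanish on the hyperplane $F_{m-1}$. So the values $\lambda(y^e)$ form a geometric progression, and $\lambda$ is evaluation at a point of $\PP^1(R_k)$. By induction,
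\[
G_a=x_a\cdots x_m\,R_k[y]_{a-1},\qquad F_a=x_{a+1}\cdots x_m\,R_k[y]_{a-1}
\]
for linear polynomials $x_1,\dots,x_m$ which are non-zero modulo $t$ and unique up to units. So the pairs of flags form the variety $\PP^1(R_k)^m$.

The element $x_a(s)\in A$ is a unit, unless $x_a$ is proportional to $y+u$ with $u\in tR_k$. In that case it is $s$ times a unit. Evaluation at $s$ therefore kills $G_1$ exactly when all $m$ factors are of the second kind, and then it does not kill $G_2$. Thus $\cX'\cong(tR_k)^m$ is an affine space, and $f(M)=-1$. \qed

The counterexample has height $2k(l+1)+2$. So in these types the number $k_0$ of Theorem~\ref{thm:stable}(i) grows at least linearly along a sequence of degrees.

\end{document}
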